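\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\overline{W}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Cusp formation for the Euler-Poisson system]{A short proof of cusp formation for the Euler-Poisson system of ion dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 35Q35. Secondary: 35L67, 35B44}

\begin{document}

\begin{abstract}
Bae, Kim and Kwon showed, by a modulated self-similar analysis, that smooth solutions of the isothermal Euler-Poisson system can form a $C^{1/3}$ cusp, and they found the blow-up rates of the higher H\"older seminorms. We give an elementary proof of their theorem under weaker assumptions. Along the fast characteristics, a weighted Jacobian of the flow solves a linear $2\times2$ system of ODEs. Differentiating this system twice shows that the Jacobian has a non-degenerate minimum, and the H\"older estimates follow. The proof uses no blow-up profile, modulation or spatial weight.

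\noindent{\it Keywords}: Euler-Poisson system; Cusp singularity; Method of characteristics
\end{abstract}

\maketitle

\section{Introduction}

We study the one-dimensional isothermal Euler-Poisson system
\begin{subequations}\label{EP}
\begin{align}
&\rho_t+(\rho u)_x=0,\\
&\rho(u_t+uu_x)+K\rho_x=-\rho\phi_x,\\
&-\phi_{xx}=\rho-e^{\phi},\label{Pois}
\end{align}
\end{subequations}
for $x\in\R$ and $t\ge-\ve$, with a fixed constant $K>0$. It describes ions of density $\rho>0$ and velocity $u$ moving in an electric potential $\phi$, the electron density being $e^\phi$.

Bae, Choi and Kwon \cite{BCK} proved that solutions of \eqref{EP} with steep initial data lose $C^1$ regularity in finite time. Bae, Kim and Kwon \cite[Theorem 1.1]{BKK} then identified the singularity for data modelled on the self-similar Burgers profile. The solution stays bounded in $C^{1/3}$, while for $\beta>1/3$ its $C^\beta$ seminorm grows like $(T_*-t)^{-(3\beta-1)/2}$. Their proof follows the modulation method of Buckmaster, Shkoller and Vicol \cite{BSV}. It closes nine bootstrap bounds, involving up to four derivatives, by means of a nonlocal maximum principle, weighted estimates for \eqref{Pois} and a list of inequalities for the profile. The same method has recently been organized into a general framework for nonlocal transport equations \cite{KKS}.

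Our purpose is to prove the theorem of \cite{BKK} directly, using characteristics, Gr\"onwall's inequality and the maximum principle for \eqref{Pois}. Two observations keep the proof short. First, the Jacobian of the fast characteristic flow, multiplied by $\sqrt\rho$, solves a linear system whose coefficients contain no derivatives of the solution. Second, to differentiate this system twice we need only one estimate of second order, and only in $L^1$ in time. A crude bound that diverges logarithmically at the blow-up time is therefore enough.

The underlying ideas have a long history. The weight $\sqrt\rho$ is the integrating factor of Lax \cite{Lax}, and the resulting Riccati equations were applied to \eqref{EP} in \cite{BCK}. That a cubic-root cusp arises from a non-degenerate zero of the Jacobian of the characteristic flow is known from the work of Lebaud \cite{Le} and Kong \cite{Ko} on $2\times2$ systems. See \cite{Al,Chr} for related geometric methods in several dimensions, and \cite{CHS} for generic data for the one-dimensional Euler equations. The closest works in method are those of Neal, Shkoller and Vicol \cite{NSV1,NSV2} on the Euler equations, where self-similar variables are replaced by fast characteristic coordinates. They show that the solution keeps its higher regularity in these coordinates, by estimating time derivatives and using the transversality of the wave families. We borrow the coordinates from them, but do not need that regularity theory.

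\subsection{Riemann functions}
Set $c:=\sqrt K$ and
\begin{equation}\label{wz}
w:=u+c\log\rho,\qquad z:=u-c\log\rho,\qquad D_\pm:=\partial_t+(u\pm c)\partial_x .
\end{equation}
Then \eqref{EP} is equivalent to \eqref{Pois} together with
\begin{equation}\label{RI}
D_+w=-\phi_x,\qquad D_-z=-\phi_x .
\end{equation}
We will use the two functions
\begin{equation}\label{ab}
a:=\sqrt\rho=e^{(w-z)/(4c)},\qquad b:=-\frac{\phi_{xx}}{a}=a-\frac{e^\phi}{a}.
\end{equation}
Both are smooth functions of $(w,z,\phi)$. The continuity equation gives
\begin{equation}\label{Da}
D_+a=-\tfrac12az_x,\qquad D_-a=-\tfrac12aw_x .
\end{equation}

\subsection{Main result}
Let $(w_0,z_0)$ be the data at $t=-\ve$, and define the rescaled initial slope
\[
f(y):=\ve\,w_0'(\ve^{3/2}y).
\]
Fix $M\ge1$ and put $I:=[-1/M,1/M]$. We assume that
\begin{subequations}\label{A}
\begin{align}
&(w_0,z_0)\in H^5(\R),\qquad |w_0|,\ |z_0|,\ |z_0'|,\ |z_0''|\le M\quad\text{on }\R,\label{A1}\\
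&f(0)=-1,\qquad -1+\frac{y^2}{M(1+y^2)}\le f(y)\le M\quad\text{on }\R,\label{A2}\\
&1/M\le f''\le M\quad\text{on }I.\label{A3}
\end{align}
\end{subequations}
Thus $w_0'$ has a non-degenerate global minimum $-1/\ve$ at the origin. An example, for a suitable $M$ and all $\ve\le1$, is $z_0=0$ and $w_0=-\ve^{1/2}ye^{-y^2}$ with $y=\ve^{-3/2}x$. We write
\[
[g]_{C^\beta}:=\sup_{x\ne x'}\frac{|g(x)-g(x')|}{|x-x'|^\beta}.
\]
Constants denoted by $C$ or implicit in $O(\cdot)$ depend only on $K$ and $M$. The notation $A\sim B$ means $A/C\le B\le CA$.

\begin{theorem}\label{main}
There is $\ve_0=\ve_0(K,M)>0$ with the following property. If $0<\ve<\ve_0$ and \eqref{A} holds, then \eqref{EP} has a unique maximal solution
\[
(\rho-1,u)\in C([-\ve,T_*);H^5(\R))\subset C([-\ve,T_*);C^4(\R)),
\]
and $T_*=\ve+O(\ve^2)$. Moreover:
\begin{enumerate}[(i)]
\item $\sup_{t<T_*}[(\rho,u)(\cdot,t)]_{C^\beta}<\infty$ for $0\le\beta\le1/3$;
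\item $[\rho(\cdot,t)]_{C^\beta}$ and $[u(\cdot,t)]_{C^\beta}$ tend to $\infty$ as $t\nearrow T_*$, for $\beta>1/3$;
\item for $1/3<\beta\le1$ and all $t$ close enough to $T_*$,
\[
[\rho(\cdot,t)]_{C^\beta}\sim[u(\cdot,t)]_{C^\beta}\sim(T_*-t)^{-\frac{3\beta-1}{2}};
\]
\item $1/C\le\rho\le C$ and $|u|\le C$ on $\R\times[-\ve,T_*)$.
\end{enumerate}
\end{theorem}

The restriction $\beta\le1$ in (iii) is necessary, and is implicit in \cite{BKK}: for $\beta>1$, every non-constant function has infinite seminorm. Time is rescaled by a factor $2$ in \cite{BKK}, which affects none of (i)--(iv) nor the bound $T_*=O(\ve)$.

Let $\W$ be the Burgers profile, defined by $y+\W+\W^3=0$. The hypotheses of \cite[Theorem 1.1]{BKK} include the following conditions, with $N=1$:
\begin{equation}\label{B}
\begin{gathered}
(w_0,z_0)\in H^5(\R),\qquad \|z_0\|_{C^4}\le\tfrac14,\qquad \|w_0-z_0\|_{L^\infty}\le\tfrac12\sqrt K,\\
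f(0)=-1,\qquad f''(0)=6,\qquad |f'''|\le N,\qquad |f-\W'|\le\frac{y^2}{40(1+y^2)}.
\end{gathered}
\end{equation}
For every $N\ge1$, these imply \eqref{A} with $M=\max\{7,N,1+\sqrt K\}$; see subsection~\ref{data}. Hence Theorem~\ref{main} contains that theorem. The decay assumptions made there are not needed, and $\ve_0$ no longer depends on the $L^2$ norm of the data. We do not treat the self-similar stability estimates or the isentropic system, which are also studied in \cite{BKK}.

\begin{remark}\label{rem-data}
The hypotheses printed in the May 2024 version of \cite{BKK} cannot all hold, for two reasons. They require $|f'|\le1$, whereas $f'(0)=0$, $f''(0)=6$ and $|f'''|\le1$ give $f'(1)\ge11/2$. They also require $|f-\W'|\le\frac1{24}(8+|y|^{2/3})^{-1}$. Since $|y|^{2/3}\W'\to-1/3$ at infinity, this makes $w_0$ unbounded, contrary to $w_0\in H^5$. Our proof makes no use of these inconsistencies. The natural correction is to enlarge the constants and relax the condition at infinity, and this is why we allow any $N$ in \eqref{B}. For large $N$ the conditions \eqref{B} can be met; see subsection~\ref{data}.
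\end{remark}

Outline of the paper: Section~\ref{sec2} introduces the characteristic variables, states the main estimate (Proposition~\ref{key}) and deduces Theorem~\ref{main}. Section~\ref{sec3} proves the proposition. Section~\ref{sec4} recalls the local theory and checks the claims about \eqref{B}.

\section{Estimates in the characteristic variables}\label{sec2}

We start from the standard local theory, discussed in subsection~\ref{local}. Note that $(w,z)\in H^5$ if and only if $(\rho-1,u)\in H^5$ and $\inf\rho>0$.

\begin{lemma}[Local existence]\label{LWP}
For $(w_0,z_0)\in H^5(\R)$, the system \eqref{Pois}, \eqref{RI} has a unique maximal solution
\[
(w,z)\in C([-\ve,T_*);H^5)\cap C^1([-\ve,T_*);H^4),\qquad \phi\in C([-\ve,T_*);H^6).
\]
If $T_*<\infty$, then $\sup_{t<T_*}\|(w,z)(\cdot,t)\|_{W^{1,\infty}}=\infty$.
\end{lemma}

This regularity justifies all the differentiations below.

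\subsection{Characteristic variables}
Set
\[
\delta:=\ve^{1/2},\qquad \tau:=\frac{t+\ve}{2\ve},\qquad \tau_*:=\frac{T_*+\ve}{2\ve},
\]
and let $X(y,\tau)$ be the fast characteristic issuing from $\delta^3y$:
\[
X_\tau=2\ve\,\big(u(X,t)+c\big),\qquad X(y,0)=\delta^3y .
\]
For $\tau<\tau_*$, the map $X(\cdot,\tau)$ is an increasing diffeomorphism of $\R$. We regard any function $g(x,t)$ also as a function of $(y,\tau)$, by substituting $x=X(y,\tau)$. A subscript $x$ denotes differentiation before this substitution, and a subscript $y$ or $\tau$ differentiation after it. Thus
\[
g_y=X_y\,g_x,\qquad g_\tau=2\ve D_+g .
\]

Our unknowns are the weighted Jacobian $m>0$ and the slope $p$, defined by
\begin{equation}\label{mp}
X_y=\delta^3\,\frac ma,\qquad w_y=\delta p,\qquad\text{so that}\qquad w_x=\frac{ap}{\ve m}.
\end{equation}
We have $X_{y\tau}=\ve(w_y+z_xX_y)$, and $a_\tau=-\ve az_x$ by \eqref{Da}. The terms containing $z_x$ cancel in $(aX_y)_\tau$, leaving $(aX_y)_\tau=\ve aw_y$. Also, $w_\tau=-2\ve\phi_x$ gives $w_{y\tau}=2\ve abX_y$. Therefore
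\begin{equation}\label{ODE}
m_\tau=a\,p,\qquad p_\tau=2\ve^2b\,m,\qquad (m,p)|_{\tau=0}=(a_0,f),
\end{equation}
where $a_0(y)$ is the value of $a$ at $(y,0)$.

\subsection{The main estimate}
From now on we assume \eqref{A} and take $\ve$ small in terms of $K$ and $M$.

\begin{proposition}\label{key}
We have $\tau_*=1+O(\ve)$. For each $\tau\in[0,\tau_*)$ there is $y_\tau\in I$ such that, with $\sigma:=\tau_*-\tau$,
\begin{subequations}
\begin{align}
&|w|+|z|+|z_x|\le C&&\text{on }\R,\label{K1}\\
&|p-f|\le C\ve^2&&\text{on }\R,\label{K2}\\
&m\sim1&&\text{for }|y|\ge1/M,\label{K3}\\
&{-p}\sim1&&\text{on }I,\label{K4}\\
&m\sim\sigma+(y-y_\tau)^2&&\text{on }I.\label{K5}
\end{align}
\end{subequations}
\end{proposition}

The proof is given in Section~\ref{sec3}.

\subsection{Proof of Theorem~\ref{main}}

Step 1: Reduction to $w$. Lemma~\ref{LWP} gives existence and uniqueness, and $T_*=-\ve+2\ve\tau_*=\ve+O(\ve^2)$. Assertion (iv) follows from \eqref{K1} and \eqref{wz}; in particular $a\sim1$. By \eqref{K1}, $[z]_{C^\beta}\le C$ for $0\le\beta\le1$. Since $2u=w+z$ and $2c\log\rho=w-z$, we obtain
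\begin{equation}\label{red}
1+[\rho]_{C^\beta}\sim1+[w]_{C^\beta}\sim1+[u]_{C^\beta},\qquad 0\le\beta\le1.
\end{equation}
In Steps 2 and 3 we fix $\beta\in[1/3,1]$ and $\tau<\tau_*$. For $y_1<y_2$ we write $\ell:=y_2-y_1$, and let $\Delta w$ and $\Delta X$ be the increments of $w$ and $X$ from $y_1$ to $y_2$. If $y_1,y_2\in I$, then \eqref{mp}, \eqref{K4} and \eqref{K5} give
\begin{equation}\label{incr}
|\Delta w|\sim\delta\ell,\qquad \Delta X\sim\delta^3\int_{y_1}^{y_2}\big(\sigma+(y-y_\tau)^2\big)\,dy .
\end{equation}
Note also that $T_*-t=2\delta^2\sigma$.

\medskip
Step 2: Upper bound. The integral in \eqref{incr} is at least $\sigma\ell+\ell^3/12$. With $\theta:=\frac{3\beta-1}{2\beta}\in[0,1]$, we have
\[
\sigma\ell+\ell^3\ge(\sigma\ell)^\theta(\ell^3)^{1-\theta}=\sigma^\theta\ell^{1/\beta}.
\]
Hence, for $y_1,y_2\in I$,
\[
\frac{|\Delta w|}{(\Delta X)^\beta}\le C\delta^{1-3\beta}\sigma^{-\beta\theta}\le C(T_*-t)^{-\frac{3\beta-1}2}.
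\]
Next let $y_1,y_2$ both lie in one of the half-lines $\{\pm y\ge1/M\}$. Then $\Delta X\sim\delta^3\ell$ by \eqref{K3}. The function $w-w_0(\delta^3y)$ is bounded by $C$, and its $y$-derivative is $\delta(p-f)=O(\delta^3)$. Its increment is thus at most $C\min\{1,\delta^3\ell\}$, and
\[
|\Delta w|\le\big(C+[w_0]_{C^\beta}\big)(\delta^3\ell)^\beta .
\]
The images under $X$ of $I$ and the two half-lines are adjacent intervals covering $\R$. Adding the three seminorms, we find
\begin{equation}\label{up}
[w(\cdot,t)]_{C^\beta}\le C(T_*-t)^{-\frac{3\beta-1}2}+C[w_0]_{C^\beta}.
\end{equation}
The last term is finite because $w_0\in W^{1,\infty}$.

\medskip
Step 3: Lower bound. If $\sqrt\sigma\le1/M$, choose $[y_1,y_2]\subset I$ of length $\sqrt\sigma$ with $y_\tau$ as an endpoint. By \eqref{incr}, $|\Delta w|\sim\delta\sigma^{1/2}$ and $\Delta X\sim\delta^3\sigma^{3/2}$. Therefore
\begin{equation}\label{low}
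[w(\cdot,t)]_{C^\beta}\ge C^{-1}(T_*-t)^{-\frac{3\beta-1}2}.
\end{equation}

\medskip
Step 4: Conclusion. Assertion (i) for $\beta=1/3$ follows from \eqref{red} and \eqref{up}, and for smaller $\beta$ by interpolation with (iv). Assertion (iii) follows from \eqref{red}, \eqref{up} and \eqref{low}. It implies (ii) for $\beta\le1$. It also shows that $\rho$ and $u$ are not constant for $t$ near $T_*$, so their seminorms are infinite for $\beta>1$. \qed

\begin{remark}
By \eqref{up}, the bound in (i) is uniform in $\ve$ whenever $[w_0]_{C^{1/3}}$ is. Taking $\beta=1$ in (ii) shows that $T_*$ is also the lifespan of the solution in $C^1$.
\end{remark}

\section{Proof of Proposition~\ref{key}}\label{sec3}

\subsection{Preliminary estimates}
Suppose that $|\log\rho|\le L$ on $\R$ at some time. The potential vanishes at infinity. By \eqref{Pois}, $e^\phi\le\rho$ at a positive maximum of $\phi$, and $e^\phi\ge\rho$ at a negative minimum (cf.\ \cite{LLS}). This gives the first of the bounds
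\begin{equation}\label{MP}
|\phi|\le L,\qquad |\phi_{xx}|\le e^L,\qquad |\phi_x|\le2L+e^L .
\end{equation}
The second then follows from \eqref{Pois}, and the third from Taylor's formula on $[x,x+1]$.

For any function $g$ we have $D_-g_x=(D_-g)_x-\frac12(w_x+z_x)g_x$. Dividing $g_x$ by $a$ removes the term containing $w_x$: by \eqref{Da},
\begin{equation}\label{comm}
D_-\Big(\frac{g_x}a\Big)=\frac{(D_-g)_x}a-\frac{z_x}2\,\frac{g_x}a .
\end{equation}
Define $q:=z_x/a$ and $r:=q_x/a$. Applying \eqref{comm} first to $g=z$ and then to $g=q$ yields
\begin{align}
D_-q&=b-\tfrac12aq^2,\label{qeq}\\
D_-r&=-\tfrac32z_xr+\frac{b_x-\frac12a_xq^2}{a}.\label{req}
\end{align}

\begin{lemma}\label{L1}
For $\tau<\min\{\tau_*,2\}$, the functions $w$, $z$, $z_x$, $\phi$, $\phi_x$ and $\phi_{xx}$ are bounded by $C$. In particular, $a\sim1$ and $|b|+|q|\le C$.
\end{lemma}

\begin{proof}
The interval of $t$ under consideration has length at most $4\ve$. As long as $|w|,|z|\le M+1$ on $\R$, the bounds \eqref{MP} hold with $L=(M+1)/c$. Integrating \eqref{RI} along the characteristics then gives $|w|,|z|\le M+C\ve\le M+\frac12$. By continuity, these bounds hold on the whole interval.

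Now \eqref{qeq} gives $|D_-\arctan q|\le C$, so $\arctan q$ changes by $O(\ve)$ along each slow characteristic. Since $|q|\le C$ initially, $q$ stays bounded for small $\ve$, and so does $z_x=aq$.
\end{proof}

\subsection{The blow-up time}

\begin{lemma}\label{L2}
We have $\tau_*=1+O(\ve)$, and \eqref{K2}--\eqref{K4} hold. Moreover,
\begin{equation}\label{rate}
|m|+|p|\le C,\qquad \mu(\tau):=\min_{y\in I}m(y,\tau)\sim\sigma,\qquad |w_x|\le\frac{C}{\ve\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau<\min\{\tau_*,2\}$. The linear system \eqref{ODE} has bounded coefficients and bounded data, so $|m|+|p|\le C$. Its second equation gives \eqref{K2}. Since $a_\tau=-\ve az_x=O(\ve)$, its first equation gives
\begin{equation}\label{mexp}
m=a_0(y)\big(1+\tau f(y)\big)+O(\ve).
\end{equation}
As $m>0$ and $f(0)=-1$, it follows that $\tau_*\le1+C\ve<2$. In particular, Lemma~\ref{L1} and the estimates just obtained hold for all $\tau<\tau_*$.

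For $|y|\ge1/M$, \eqref{A2} gives $f\ge-1+\kappa$ with $\kappa:=1/(M^3+M)$. Hence $1+\tau f\ge\kappa-C\ve$, and \eqref{K3} follows from \eqref{mexp}.

Since $f$ attains its minimum at $0$, we have $f'(0)=0$. By \eqref{A3},
\begin{equation}\label{fI}
|f'|\le1\quad\text{and}\quad -1\le f\le-\tfrac12\qquad\text{on }I.
\end{equation}
This gives \eqref{K4}, and so $-m_\tau\sim1$ on $I$. Consequently
\[
\mu(\tau_1)-\mu(\tau_2)\sim\tau_2-\tau_1\qquad\text{for }0\le\tau_1<\tau_2<\tau_* .
\]
If the limit of $\mu$ at $\tau_*$ were positive, $m$ would be bounded below on $\R\times[0,\tau_*)$. Then $w_x$ would be bounded by \eqref{mp}, contradicting Lemma~\ref{LWP}. So the limit is zero, and $\mu\sim\sigma$. Together with \eqref{K3}, this gives $m\ge\sigma/C$ on $\R$, and hence the bound for $w_x$. Finally, \eqref{mexp} and $f\ge-1$ give $m\ge a_0(1-\tau)-C\ve$, so $\mu\to0$ forces $\tau_*\ge1-C\ve$.
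\end{proof}

\subsection{The second derivative of $z$}

\begin{lemma}\label{L3}
For $0\le\tau<\tau_*$,
\[
\|r(\cdot,\tau)\|_{L^\infty}\le\frac C\ve+C\log\frac{\tau_*}{\tau_*-\tau}.
\]
\end{lemma}

\begin{proof}
By \eqref{ab}, Lemma~\ref{L1} and \eqref{rate},
\[
|a_x|+|b_x|\le C(1+|w_x|)\le\frac C{\ve\sigma}.
\]
Thus $r=z_{xx}/a^2-z_xa_x/a^3$ is $O(1/\ve)$ at $\tau=0$, and \eqref{req} gives $|D_-r|\le C|r|+C/(\ve\sigma)$. Apply Gr\"onwall's inequality along the slow characteristics, recalling that $dt=2\ve\,d\tau$.
\end{proof}

\subsection{Convexity of the Jacobian}

\begin{lemma}\label{L4}
For $y\in I$ and $1/2\le\tau<\tau_*$, we have $m_{yy}\sim1$.
\end{lemma}

\begin{proof}
All estimates in this proof are on $I\times[0,\tau_*)$. By \eqref{mp},
\begin{equation}\label{first}
w_y=\delta p,\qquad z_y=\delta^3qm,\qquad \phi_y=\delta^3\,\frac{\phi_x}a\,m .
\end{equation}
All three are $O(\delta)$. Since $a$ and $b$ are smooth functions of $(w,z,\phi)$, which range over a fixed compact set, we get $|a_y|+|b_y|\le C\delta$. Differentiating \eqref{ODE} in $y$ gives a linear system for $(m_y,p_y)$ with bounded coefficients and bounded forcing. Its data $(a_0',f')$ are bounded by \eqref{fI}. Hence
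\[
|m_y|+|p_y|\le C.
\]

Now differentiate \eqref{first}. Since $q_y=\delta^3rm$, and $(\phi_x)_y=\phi_{xx}X_y$ is bounded,
\[
w_{yy}=O(\delta),\qquad z_{yy}=\delta^6rm^2+O(\delta^3),\qquad \phi_{yy}=O(\delta^3).
\]
The chain rule then gives
\[
|a_{yy}|+|b_{yy}|\le Ch(\tau),\qquad h(\tau):=\delta+\delta^6\|r(\cdot,\tau)\|_{L^\infty}.
\]
The logarithm in Lemma~\ref{L3} is integrable, with integral $\tau_*$. Therefore
\[
h(0)+\int_0^{\tau_*}h\,d\tau\le C\delta .
\]
Differentiating \eqref{ODE} twice, we obtain
\[
\partial_\tau m_{yy}=a\,p_{yy}+O(h),\qquad \partial_\tau p_{yy}=2\ve^2b\,m_{yy}+O(\ve^2h),
\]
with $m_{yy}=a_0''=O(\delta)$ and $p_{yy}=f''$ at $\tau=0$. By Gr\"onwall's inequality, $|m_{yy}|+|p_{yy}|\le C$. The second equation now gives $p_{yy}=f''+O(\ve^2)$, and the first gives
\[
m_{yy}(y,\tau)=f''(y)\int_0^\tau a\,d\tau'+O(\delta).
\]
Since $f''\sim1$ on $I$ and $a\sim1$, the lemma follows.
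\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
By Lemmas~\ref{L1} and \ref{L2}, only \eqref{K5} remains. Let $y_\tau$ minimize $m(\cdot,\tau)$ on $I$, so that $m(y_\tau,\tau)\sim\sigma$. By \eqref{K3}, $m\sim1$ at the endpoints of $I$. Hence there is $\sigma_0=\sigma_0(K,M)\in(0,1/4]$ such that $y_\tau$ is an interior point whenever $\sigma<\sigma_0$. In that case $m_y(y_\tau,\tau)=0$ and $\tau\ge1/2$, so \eqref{K5} follows from Lemma~\ref{L4} and Taylor's formula. If $\sigma\ge\sigma_0$, both sides of \eqref{K5} are comparable to $1$ by \eqref{rate}.
\end{proof}

\section{Appendix}\label{sec4}

\subsection{Local existence}\label{local}
We indicate how Lemma~\ref{LWP} follows from two published results.
\begin{enumerate}[(a)]
\item \cite[Proposition 1]{LLS}: If $\rho-1\in H^k(\R)$ with $k\ge1$, and $\inf\rho>0$, then \eqref{Pois} has a unique solution $\phi\in H^{k+2}(\R)$.
\item \cite{Ka}, with the pair of spaces $H^5\subset L^2$: Let $\mathcal A(v)$ be a symmetric matrix depending affinely on $v\in\R^2$. Suppose that, on each bounded subset of $H^5$, the map $F$ is bounded in $H^5$ and Lipschitz for the $L^2$ norm. Then $v_t+\mathcal A(v)v_x=F(v)$ has a unique solution in $C_tH^5\cap C^1_tL^2$ for each datum in $H^5$, on a time interval depending only on the $H^5$ norm of the datum.
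\end{enumerate}
Take $v=(w,z)$, $\mathcal A=\operatorname{diag}(u+c,u-c)$ and $F=-(\phi_x,\phi_x)$. Below, $C'$ depends only on $K$ and an $L^\infty$ bound for $v$ and $\tilde v$. Subtract the equations \eqref{Pois} for two states $v$ and $\tilde v$, multiply by $\phi-\tilde\phi$, and integrate. By \eqref{MP},
\[
\|\phi-\tilde\phi\|_{H^1}\le C'\|v-\tilde v\|_{L^2}.
\]
Moser's composition estimate, applied to \eqref{Pois}, gives $\|\phi_{xx}\|_{H^k}\le C'(\|\phi\|_{H^k}+\|v\|_{H^k})$ for $k\le5$. Starting from the previous inequality with $\tilde v=0$, we get $\|\phi\|_{H^7}\le C'\|v\|_{H^5}$. Thus (b) applies. Interpolation gives $\phi\in C_tH^6$, and then \eqref{RI} gives $v_t\in C_tH^4$. Finally, the usual commutator estimate \cite[Chapter 2]{Ma} yields
\[
\frac d{dt}\|v\|_{H^5}^2\le C'\big(1+\|v_x\|_{L^\infty}\big)\|v\|_{H^5}^2 .
\]
A bound in $W^{1,\infty}$ on a finite time interval therefore gives a bound in $H^5$, and the solution extends by (b).

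\subsection{The initial conditions}\label{data}
Assume \eqref{B} and let $M=\max\{7,N,1+\sqrt K\}$. Then \eqref{A1} is immediate. Also $|f''-6|\le N/M\le1$ on $I$, which gives \eqref{A3}. To check \eqref{A2}, set $s:=\W^2$, so that $y^2=s(1+s)^2$ and $\W'=-1/(1+3s)$. Then
\[
1+\W'=\frac{3s}{1+3s}\ge\frac34\,\frac{y^2}{1+y^2}.
\]
Indeed, the middle term is at least $3/4$ if $s\ge1$. If $s\le1$, it is at least $\frac34\cdot\frac{4s}{1+4s}$, and $y^2\le4s$. The last condition in \eqref{B} now gives
\[
-1+\frac{y^2}{2(1+y^2)}\le f\le\frac1{40},
\]
which implies \eqref{A2}.

To see that \eqref{B} can be met, take $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, and set
\[
z_0=0,\qquad w_0(x)=\ve^{1/2}\chi(y/R)\,\W(y),\qquad y=\ve^{-3/2}x .
\]
Then $f=\W'$ for $|y|\le R$; in particular $f(0)=-1$ and $f''(0)=6$. For $|y|\ge R$ we have $|f-\W'|\le C_\chi R^{-2/3}$. Fix $R\ge1$ so that this is at most $1/80$. Then \eqref{B} holds for all small $\ve$ and every $N\ge\|f'''\|_{L^\infty}$, a number independent of $\ve$.

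\end{document}
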